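\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\gs}{\mathsf g}
\newcommand{\bn}{\mathsf b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\ex}{excess}

\begin{document}
\title[A local limit theorem for random bipartite graphs]{A local limit theorem for the giant component of random bipartite graphs near the critical point}
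\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The binomial random bipartite graph $G(n_1,n_2,p)$, where $n_1\le n_2$, acquires a giant component when $p$ passes $1/\sqrt{n_1n_2}$. For $n_1=n_2$, Do, Erde, Kang and Missethan found the typical order and excess of this component just above the critical point. We determine the joint distribution of its excess and its numbers of vertices in the two classes. If $p=(1+\epsilon)/\sqrt{n_1n_2}$ with $\epsilon=O(1)$ and $\epsilon^3n_1\to\infty$, these three quantities satisfy a Gaussian local limit theorem with total variation error $O((\epsilon^3n_1)^{-1/2})$, whatever the ratio $n_2/n_1$. We also prove the symmetry rule conjectured by the same authors. Our method gives an asymptotic formula for the number of connected bipartite graphs whose excess tends to infinity and is at most linear in the size of the smaller class.
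\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
The random graph $G(n,p)$ with $p=\frac{1+\epsilon}{n}$ has a giant component with high probability (whp) for every fixed $\epsilon>0$, as Erd\H os and R\'enyi \cite{ER} discovered. By the work of Bollob\'as \cite{Bol} and {\L}uczak \cite{Luc}, one component already dominates in the \emph{weakly supercritical regime}, where $\epsilon\to0$ and $\epsilon^3n\to\infty$. Its fluctuations are also understood. Stepanov \cite{Ste} proved that its order is asymptotically normal for fixed $\epsilon$. Pittel and Wormald \cite{PW} found the joint limit law of its order and its \emph{excess}, the number of edges minus the number of vertices, including in the weakly supercritical regime. Local limit theorems for hypergraphs appear in \cite{BCK,BR}.

We consider the \emph{binomial random bipartite graph} $G(n_1,n_2,p)$. It has classes $N_1,N_2$ of sizes $n_1,n_2$, and the $n_1n_2$ possible edges appear independently with probability $p$. Let $L_1$ and $L_2$ be its largest and second largest components, with ties broken by a fixed rule. The critical point is $1/\sqrt{n_1n_2}$, see Johansson \cite{Joh}, and Kang, Koch and Pach\'on \cite{KKP} proved a law of large numbers for $|L_1|$ just above it. For equal classes, Do, Erde, Kang and Missethan obtained the following sharper description.

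\begin{theorem}[\cite{DEKM}]\label{t:DEKM}
Let $n_1=n_2=n$ and $p=\frac{1+\epsilon}n$, where $\epsilon\to0$ and $\epsilon^3n\to\infty$. Define $\epsilon'>0$ by $(1-\epsilon')e^{\epsilon'}=(1+\epsilon)e^{-\epsilon}$. With probability $1-O((\epsilon^3n)^{-1/6})$,
\[
\left||L_1|-\frac{2(\epsilon+\epsilon')}{1+\epsilon}n\right|<\frac{n^{2/3}}{50},\qquad
\frac{|L_1\cap N_1|}{|L_1\cap N_2|}=1\pm2\sqrt\epsilon,\qquad |L_2|\le n^{2/3}.
\]
Moreover, whp $\ex(L_1)=(1+o(1))\frac43\epsilon^3n$.
\end{theorem}

They also conjectured a \emph{symmetry rule}: the graph left after deleting $L_1$ can be sandwiched between two nearly identical subcritical random bipartite graphs.

Limit laws have since been found on either side of this regime. The critical window was studied by Federico \cite{Fed} and Wang \cite{Wan}, including for classes of very different sizes. Away from the critical point, Shabanov and Zakharov proved a central limit theorem.

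\begin{theorem}[\cite{SZ}]\label{t:SZ}
Let $n_1=n_2=n$ and $np\to c>1$, and let $\beta>0$ solve $\beta=1-e^{-c\beta}$. Then $|L_1|$, centred and divided by $\sqrt n$, is asymptotically normal with variance $2\beta(1-\beta)/(1-c(1-\beta))^2$.
\end{theorem}

This also follows from Clancy's theorem \cite{Cla2} for stochastic block models; see \cite{BBS,MS} for Gaussian limits in inhomogeneous random graphs. We know of no earlier limit law for $L_1$ in the weakly supercritical regime, and of no local limit theorem for it in any supercritical regime.

Such questions are closely tied to the number $C(i,j,\ell)$ of connected bipartite graphs with excess $\ell$ on given classes of sizes $i$ and $j$. The paper \cite{DEKM} gives its asymptotics for $\ell=0$ and an upper bound for $\ell\ge1$, when $i$ and $j$ are comparable. Fixed $\ell$ was treated by Clancy \cite{Cla1}, see also \cite{HSY}. When $i$, $j$ and $\ell$ are proportional, Andreis and Veshaj \cite{AV} recently determined $C(i,j,\ell)$ up to a factor $e^{o(i+j)}$. They left the subexponential factor open, and suggested joint local limit theorems as a route to it.

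\subsection{Main results}
Write $q=1-p=e^{-\theta}$, and let $\phi(u)=\frac{u}{e^u-1}$ and $\chi(u)=\frac u2\coth\frac u2-1$. For real $i,j>0$ put
\begin{equation}\label{e:kmv}
\begin{gathered}
\kappa(i,j)=1-\phi(\theta i)\phi(\theta j),\qquad m(i,j)=j\chi(\theta i)+i\chi(\theta j),\\
v(i,j)=\theta ij\bigl(\chi'(\theta i)+\chi'(\theta j)\bigr).
\end{gathered}
\end{equation}
Fix any constant $K>0$. Our results on $G(n_1,n_2,p)$ hold whenever
\begin{equation}\label{e:regime}
n_1\le n_2,\qquad p=\frac{1+\epsilon}{\sqrt{n_1n_2}},\qquad 0<\epsilon\le K,\qquad \Lambda:=\epsilon^3n_1\to\infty.
\end{equation}
Let $(\mu_1,\mu_2)$ be the unique positive solution of
\begin{equation}\label{e:mu}
\mu_1=n_1(1-q^{\mu_2}),\qquad \mu_2=n_2(1-q^{\mu_1}).
\end{equation}
Set $\mu_3=m(\mu_1,\mu_2)$ and $v_3=v(\mu_1,\mu_2)$, and for $k=1,2$ set
\[
\lambda_k=\theta(n_k-\mu_k),\qquad v_k=\mu_k(1-\mu_k/n_k),\qquad \gamma_k=\partial_km(\mu_1,\mu_2).
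\]
Given $(i,j,\ell)$, we write $a=i-\mu_1$ and $b=j-\mu_2$, and define $z=z(i,j,\ell)\in\mathbb R^3$ by
\[
z_1=\frac{a-\lambda_1b}{\sqrt{v_1}},\qquad z_2=\frac{b-\lambda_2a}{\sqrt{v_2}},\qquad z_3=\frac{\ell-\mu_3-\gamma_1a-\gamma_2b}{\sqrt{v_3}}.
\]
The Gaussian density under which $z$ is a standard normal vector is
\[
\Phi(i,j,\ell)=\frac{1-\lambda_1\lambda_2}{(2\pi)^{3/2}\sqrt{v_1v_2v_3}}\,e^{-|z|^2/2}.
\]
Our main result says that $\Phi$ describes the point probabilities of
\[
\mathbf L=\bigl(|L_1\cap N_1|,\ |L_1\cap N_2|,\ \ex(L_1)\bigr).
\]

\begin{theorem}\label{t:main}
Assume \eqref{e:regime}.
\begin{enumerate}[(i)]
\item We have $\sum_{(i,j,\ell)\in\ZZ^3}\bigl|\PP(\mathbf L=(i,j,\ell))-\Phi(i,j,\ell)\bigr|=O(\Lambda^{-1/2})$.
\item For each fixed $R$, uniformly over $(i,j,\ell)\in\ZZ^3$ with $|z|\le R$,
\[
\PP(\mathbf L=(i,j,\ell))=\bigl(1+O(\Lambda^{-1/2})\bigr)\Phi(i,j,\ell).
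\]
\item The vector $z(\mathbf L)$ converges in distribution to a standard normal vector in $\mathbb R^3$.
\end{enumerate}
The implicit constants depend only on $K$ and, in (ii), on $R$.
\end{theorem}

For $n_1=n_2$ and fixed $\epsilon$ this contains Theorem \ref{t:SZ}. In the setting of Theorem \ref{t:DEKM} the parameters simplify as follows.

\begin{corollary}\label{c:equal}
Under the assumptions of Theorem \ref{t:DEKM}, let
\[
Y_1=\frac{|L_1|-\frac{2(\epsilon+\epsilon')}{1+\epsilon}n}{2\sqrt{n/\epsilon}},\qquad
Y_2=\frac{|L_1\cap N_1|-|L_1\cap N_2|}{\sqrt{\epsilon n}},\qquad
Y_3=\frac{\ex(L_1)-\frac{\epsilon^2-\epsilon'^2}{1+\epsilon}n}{\sqrt{20\epsilon^3n/3}}.
\]
Then $(Y_1,Y_2,Y_3)$ converges in distribution to a centred Gaussian vector with unit variances. Its first and third coordinates have correlation $\sqrt{3/5}$, and its second is independent of the other two. Moreover, $\max_k|Y_k|=O(\sqrt{\log\Lambda})$ with probability $1-O(\Lambda^{-1/2})$.
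\end{corollary}

Secondly, we describe the rest of the graph. Let $G^L$ be obtained from $G(n_1,n_2,p)$ by deleting $L_1$ and relabelling the remaining vertices of each class in increasing order.

\begin{theorem}\label{t:rest}
Assume \eqref{e:regime}.
\begin{enumerate}[(i)]
\item With probability $1-O(\Lambda^{-1/2})$ we have $|L_2|=O\bigl(\sqrt{n_2/n_1}\,\epsilon^{-2}\log\Lambda\bigr)$.
\item There is a coupling in which $\PP(G^L\ne G')=O(\Lambda^{-1/2})$, where, given $L_1$, the graph $G'$ has the law of $G(n_1-|L_1\cap N_1|,n_2-|L_1\cap N_2|,p)$.
\item If $n_1=n_2=n$ and $\epsilon\to0$, then there are integers $n^\pm=(1-2\epsilon\pm o(\epsilon))n$ with $p=(1-\epsilon\pm o(\epsilon))/n^\pm$, and a coupling in which whp
\[
G(n^-,n^-,p)\subseteq G^L\subseteq G(n^+,n^+,p).
\]
\end{enumerate}
\end{theorem}

Part (iii) is the conjecture from \cite{DEKM}. For $n_1=n_2$ and $\epsilon\to0$, a whp version of (i) already follows from the results on small components in that paper. Corollary \ref{c:equal} and Theorem \ref{t:rest}(i) strengthen every assertion of Theorem \ref{t:DEKM}, including the failure probability. In particular, $|L_1|$ fluctuates on the scale $n^{2/3}\Lambda^{-1/6}$, and the ratio of its two sides on the scale $\epsilon\Lambda^{-1/2}$.

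Finally, we obtain a bipartite version of the formula of Bender, Canfield and McKay \cite{BCM} in the sparse range. It supplies the factor left open for bipartite graphs in \cite{AV}, and also covers sublinear excess and arbitrary ratios $j/i$.

\begin{theorem}\label{t:count}
Let $\ell\to\infty$ with $\ell\le K\min\{i,j\}$, and choose $\theta>0$ in \eqref{e:kmv} so that $m(i,j)=\ell$. Then
\[
C(i,j,\ell)=\bigl(1+O(\ell^{-1/2})\bigr)\frac{\kappa(i,j)}{\sqrt{2\pi v(i,j)}}\cdot\frac{\bigl(2\sinh\frac{\theta i}2\bigr)^j\bigl(2\sinh\frac{\theta j}2\bigr)^i}{(e^\theta-1)^{i+j+\ell}}.
\]
\end{theorem}

\subsection{Key proof ideas}
As Stepanov \cite{Ste} did for $G(n,p)$, we deduce the law of the giant component from the probability that a smaller random graph is connected. We encode connected graphs by the tilted balls-into-bins model of van der Hofstad and Spencer \cite{HS}. Connectedness becomes the event $\cT$ that a walk stays positive, and the number of surplus edges is binomial with a random number $M$ of trials. Treating the two ends and the middle of the walk separately is also their idea. In the bipartite case the walk is a composition of two counting processes; closely related encodings appear in \cite{Wan,Cla1,Chi}.

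Two further steps give an error term which is uniform in the ratio of the classes. Firstly, a martingale of the kind used for ballot theorems gives an exact identity for $\PP(\cT)$, so that only the start of the walk needs a precise analysis. Secondly, we must show that conditioning on the possibly rare event $\cT$ hardly changes the law of $M$. By a theorem of Efron \cite{Efr}, $\PP(\cT\mid M)$ is monotone in $M$. A small change in $p$ moves $M$ by several standard deviations and barely changes $\PP(\cT)$, and this forces the monotone function to be almost constant.

\subsection{Overview of the paper}
Section \ref{s:prelim} lists the probabilistic tools. In Section \ref{s:comp} we state our estimate for connected graphs and use it to compute the expected number of large components. Theorems \ref{t:main} and \ref{t:rest} and Corollary \ref{c:equal} are proved in Section \ref{s:giant}. Section \ref{s:count} proves the estimate for connected graphs and Theorem \ref{t:count}, and Section \ref{s:disc} raises some questions.

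\section{Preliminaries}\label{s:prelim}
We write $f\asymp g$ for $f=\Theta(g)$, $f\approx g$ for $f=(1+o(1))g$, and $s\wedge t$ for $\min\{s,t\}$. Implicit constants, and positive constants $c$ which may change between occurrences, depend only on $K$. The parameter tending to infinity is always assumed to be large enough.

The function $\phi$ decreases on $[0,\infty)$, with $\phi(0)=1$ and $|\phi'|\le1$. For $u>0$ in a bounded range,
\begin{equation}\label{e:elementary}
\begin{gathered}
1-\phi(u)\asymp u,\qquad \chi(u)\asymp u^2,\qquad \chi'(u)\asymp u,\qquad \chi''(u)=O(1),\\
\omega(u):=u\chi'(u)-\chi(u)=1-\frac{(u/2)^2}{\sinh^2(u/2)}\asymp u^2.
\end{gathered}
\end{equation}
Let $H_x(u)=\frac{1-e^{-xu}}{1-e^{-x}}$. For bounded $x>0$, the function $H_x(u)-u$ vanishes at $0$ and $1$ and has second derivative $-\Theta(x)$ on $[0,2]$. Hence
\begin{equation}\label{e:H}
H_x(u)=u+\Theta(x)\,u(1-u)\qquad(0\le u\le2).
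\end{equation}

Let $\gs_{\mu,s}$ be the normal density with mean $\mu$ and variance $s$, and let $\bn_{N,p}$ be the mass function of $\Bin(N,p)$. To control pointwise and total errors together, for $f\colon\ZZ\to\mathbb R$ we use the norm
\[
\|f\|_\sigma=\sum_k|f(k)|+\sigma\sup_k|f(k)|.
\]
The following estimates are standard. This lemma and Lemmas \ref{l:Efron}--\ref{l:empirical} are proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:normal}
Let $\sigma\to\infty$ and $s,s'=\Omega(\sigma^2)$.
\begin{enumerate}[(i)]
\item The sum of $\gs_{\mu,s}$ over the integers of any interval is within $O(1/\sigma)$ of its integral over that interval. Also $\|\gs_{\mu,s}\|_\sigma=O(1)$, and
\[
\|\gs_{\mu,s}-\gs_{\mu',s'}\|_\sigma=O\bigl(|\mu-\mu'|/\sigma+|s-s'|/\sigma^2\bigr).
\]
\item Let $s=Np(1-p)$. For integers $k=Np+w\sqrt s$ with $|w|\le s^{1/6}$,
\[
\bn_{N,p}(k)=\bigl(1+O((1+|w|^3)/\sigma)\bigr)\gs_{Np,s}(k).
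\]
Moreover, $\|\bn_{N,p}-\gs_{Np,s}\|_\sigma=O(1/\sigma)$.
\end{enumerate}
\end{lemma}

We need the following case of the $L^1$ form of the Berry--Esseen theorem, and Harris' inequality.

\begin{lemma}[see \cite{Gol}]\label{l:Esseen}
Let $S$ be a finite sum of independent random variables, each within $K$ of its mean. Then $S$ can be coupled with a normal variable $S'$ of the same mean and variance so that $\EE|S-S'|=O(K)$.
\end{lemma}

\begin{lemma}[\cite{Har}]\label{l:Harris}
If $f$ is an increasing and $g$ a decreasing bounded function of finitely many independent real random variables, then $\EE(fg)\le\EE f\,\EE g$.
\end{lemma}

Here and below, monotonicity is meant in the weak sense. The next lemma is a discrete case of Efron's theorem, and the one after it quantifies Chebyshev's association inequality.

\begin{lemma}[\cite{Efr}]\label{l:Efron}
Let $U_1,\dots,U_k$ be independent, each uniform on an interval of integers. The law of $(U_1,\dots,U_k)$ given $U_1+\dots+U_k=s$ is stochastically increasing in $s$.
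\end{lemma}

\begin{lemma}\label{l:cov}
If $f$ and $h$ are increasing functions of one random variable $M$ which takes finitely many values, then $\Cov(f,h)\ge\frac14\,\EE|f-\EE f|\;\EE|h-\EE h|$.
\end{lemma}

Finally, we use a well-known consequence of Doob's maximal inequality.

\begin{lemma}\label{l:empirical}
Let $\Gamma$ be the empirical distribution function of $N$ independent uniform points of $[0,1]$, and let $0<u_0\le\frac12$ and $\delta>0$. With probability at least $1-2/(Nu_0\delta^2)$, we have $|\Gamma(u)-u|\le\delta\min\{u,1-u\}$ for all $u\in[u_0,1-u_0]$.
\end{lemma}

\section{Component structure of $G(n_1,n_2,p)$}\label{s:comp}
Let $X(i,j,\ell)$ count the components of excess $\ell$ which have $i$ vertices in $N_1$ and $j$ in $N_2$. Let $P(i,j)$ be the probability that $G(i,j,p)$ is connected, and let $Q_{i,j}(\ell)$ be the probability that it has excess $\ell$, given that it is connected. Then
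\begin{equation}\label{e:EX}
\EE X(i,j,\ell)=\binom{n_1}i\binom{n_2}jq^{i(n_2-j)+j(n_1-i)}P(i,j)\,Q_{i,j}(\ell).
\end{equation}
The following estimates for the last two factors are proved in Section \ref{s:count}.

\begin{theorem}\label{t:conn}
Suppose that $\theta\max\{i,j\}\le K$ and $\sigma^2:=\theta^2ij\max\{i,j\}\to\infty$. Then
\begin{enumerate}[(i)]
\item $P(i,j)=(1+O(1/\sigma))\,\kappa(i,j)(1-q^i)^j(1-q^j)^i$;
\item $\|Q_{i,j}-\gs_{m(i,j),v(i,j)}\|_\sigma=O(1/\sigma)$.
\end{enumerate}
\end{theorem}

Part (i) is the bipartite analogue of Stepanov's formula \cite{Ste}. The asymptotics of $P(i,j)$ have also been investigated by Chinyaev \cite{Chi}, and we do not claim the leading term as new. What we need is the error term and its uniformity.

In the rest of this section and in Section \ref{s:giant} we assume \eqref{e:regime}, and write
\[
r=\sqrt{n_2/n_1},\qquad \eta=\Lambda^{-1/2},\qquad \|\cdot\|=\|\cdot\|_{\sqrt\Lambda}.
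\]

\subsection{The parameters}
We begin with the orders of magnitude of the quantities which define $\Phi$.

\begin{lemma}\label{l:param}
The system \eqref{e:mu} has a unique positive solution, and
\begin{gather*}
\theta\asymp\frac1{rn_1},\qquad \mu_1\asymp v_1\asymp\epsilon n_1,\qquad \mu_2\asymp v_2\asymp r\epsilon n_1,\qquad v_3\asymp\Lambda,\\
\lambda_1\asymp1/r,\qquad\lambda_2\asymp r,\qquad 1-\lambda_1\lambda_2=\kappa(\mu_1,\mu_2)\asymp\epsilon.
\end{gather*}
\end{lemma}
\begin{proof}
Since $\theta=p(1+O(p))$ and $p=O(1/n_1)=o(\epsilon)$, we have $\theta\asymp1/(rn_1)$ and $\log(\theta^2n_1n_2)\asymp\epsilon$. Eliminating $\mu_2$ makes $\mu_1$ a fixed point of a bounded, increasing, strictly concave function which vanishes at $0$ and has slope $\theta^2n_1n_2>1$ there. This gives existence and uniqueness.

With $x=\theta\mu_1$ and $y=\theta\mu_2$, the system reads $\theta n_1=x/(1-e^{-y})$ and $\theta n_2=y/(1-e^{-x})$. So
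\[
\theta^2n_1n_2=\frac x{1-e^{-x}}\cdot\frac y{1-e^{-y}},\qquad r^2=\frac{y(1-e^{-y})}{x(1-e^{-x})}.
\]
The first identity shows that $x,y=O(1)$ and then, on taking logarithms, that $x+y\asymp\epsilon$. The second gives $y\asymp rx$. Hence $y\asymp\epsilon$ and $x\asymp\epsilon/r$. All the claims now follow from \eqref{e:elementary} and the identities
\[
1-\frac{\mu_1}{n_1}=e^{-y},\qquad1-\frac{\mu_2}{n_2}=e^{-x},\qquad\lambda_1=\frac x{e^y-1},\qquad\lambda_2=\frac y{e^x-1}.\qedhere
\]
\end{proof}

Put $Z=(z_1^2+z_2^2)^{1/2}$, which depends only on $(i,j)$, and let
\[
\Phi_0(i,j)=\frac{1-\lambda_1\lambda_2}{2\pi\sqrt{v_1v_2}}e^{-Z^2/2},\qquad\text{so that}\qquad
\Phi(i,j,\cdot)=\Phi_0(i,j)\,\gs_{\mu_3+\gamma_1a+\gamma_2b,\,v_3}.
\]
Solving for $a$ and $b$ and applying Lemma \ref{l:param} gives
\begin{equation}\label{e:ab}
a=\frac{z_1\sqrt{v_1}+\lambda_1z_2\sqrt{v_2}}{1-\lambda_1\lambda_2}=O(\eta Z\mu_1),\qquad
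b=\frac{\lambda_2z_1\sqrt{v_1}+z_2\sqrt{v_2}}{1-\lambda_1\lambda_2}=O(\eta Z\mu_2).
\end{equation}
When $r$ is large, a unit step in $i$ can change $z_2$ by a large amount. Sums of $\Phi$ over the lattice are nevertheless well behaved.

\begin{lemma}\label{l:sums}
We have $\sum_{\ZZ^3}\Phi=1+O(\eta)$, $\sum_{\ZZ^3}\Phi e^{|z|^2/4}=O(1)$ and $\sum_{\ZZ^2}\Phi_0e^{Z^2/4}=O(1)$. The measure with mass $\Phi(i,j,\ell)$ at $z(i,j,\ell)$ for each $(i,j,\ell)\in\ZZ^3$ converges weakly to the standard normal law.
\end{lemma}
\begin{proof}
Factor the density $\Phi$ into the normal densities of $i$, of $j$ given $i$, and of $\ell$ given $(i,j)$. Their variances are
\[
\frac{v_1+\lambda_1^2v_2}{(1-\lambda_1\lambda_2)^2},\qquad\Bigl(\frac{\lambda_1^2}{v_1}+\frac1{v_2}\Bigr)^{-1},\qquad v_3,
\]
and each is $\Omega(\Lambda)$ by Lemma \ref{l:param}. Summing over $\ell$, then $j$, then $i$, using Lemma \ref{l:normal}(i), gives the first estimate. Doubling the variances gives the other two.

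The same summation over boxes shows that the standardised arguments of the three factors have a standard normal joint limit. They differ from $z$ by an orthogonal map. The orthogonal group is compact and preserves the standard normal law, so the last claim follows.
\end{proof}

\subsection{Large components}
Call $(i,j)\in\ZZ^2$ \emph{typical} if $Z^2\le2\log\Lambda$. By \eqref{e:ab} and Lemma \ref{l:param}, typical pairs satisfy $i\approx\mu_1$, $j\approx\mu_2$, $i<n_1$ and $j<n_2$.

\begin{theorem}\label{t:expect}
Uniformly over typical $(i,j)$,
\[
\|\EE X(i,j,\cdot)-\Phi(i,j,\cdot)\|=O\bigl(\eta(1+Z^3)\Phi_0(i,j)\bigr).
\]
\end{theorem}
\begin{proof}
Here $\theta\max\{i,j\}=O(1)$, and Theorem \ref{t:conn} applies with $\sigma^2\asymp\Lambda$. So \eqref{e:EX} becomes
\begin{equation}\label{e:product}
\EE X(i,j,\cdot)=(1+O(\eta))\,\kappa(i,j)\,\bn_{n_1,1-q^j}(i)\,\bn_{n_2,1-q^i}(j)\,Q_{i,j}.
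\end{equation}
By \eqref{e:ab}, both $\theta a$ and $\theta b$ are $O(\eta\epsilon Z)$. Hence $\kappa(i,j)=(1+O(\eta Z))(1-\lambda_1\lambda_2)$.

The two binomial distributions have variances $(1+O(\eta Z))v_1$ and $(1+O(\eta Z))v_2$. Their means are
\begin{align*}
\mu_1+(n_1-\mu_1)(1-e^{-\theta b})&=\mu_1+\lambda_1b+O(n_1\theta^2b^2),\\
\mu_2+(n_2-\mu_2)(1-e^{-\theta a})&=\mu_2+\lambda_2a+O(n_2\theta^2a^2).
\end{align*}
Both error terms are $O(Z^2/\epsilon)$, while $\sqrt{v_1},\sqrt{v_2}=\Omega(1/(\eta\epsilon))$. So $i$ and $j$ lie $z_1+O(\eta Z^2)$ and $z_2+O(\eta Z^2)$ standard deviations from the respective means. By Lemma \ref{l:normal}(ii), the coefficient of $Q_{i,j}$ in \eqref{e:product} is therefore $(1+O(\eta(1+Z^3)))\Phi_0(i,j)$.

It remains to linearise $m$ and $v$. Whenever $i\asymp\mu_1$ and $j\asymp\mu_2$, the quantities
\[
i^2\partial_1^2m=\theta^2i^2j\chi''(\theta i),\qquad ij\,\partial_1\partial_2m=v,\qquad j^2\partial_2^2m=\theta^2ij^2\chi''(\theta j)
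\]
are $O(\Lambda)$, and hence so are $i\partial_1v=v+i^2\partial_1^2m$ and $j\partial_2v=v+j^2\partial_2^2m$. Taylor's theorem and \eqref{e:ab} give
\[
m(i,j)=\mu_3+\gamma_1a+\gamma_2b+O(Z^2),\qquad v(i,j)=v_3+O(Z/\eta).
\]
By Theorem \ref{t:conn}(ii) and Lemma \ref{l:normal}(i), $\|Q_{i,j}-\gs_{\mu_3+\gamma_1a+\gamma_2b,\,v_3}\|=O(\eta(1+Z^2))$. The result follows.
\end{proof}

\subsection{Small components}
Removing a typical number of vertices leaves a subcritical graph.

\begin{lemma}\label{l:sub}
There is $k_0=O(r\epsilon^{-2}\log\Lambda)$ such that, uniformly over typical $(i,j)$, the graph $G(n_1-i,n_2-j,p)$ has a component of order at least $k_0$ with probability $O(1/\Lambda)$.
\end{lemma}
\begin{proof}
Let $d_1=p(n_1-i)=O(1/r)$ and $d_2=p(n_2-j)=O(r)$. As $p\le\theta$, we get from \eqref{e:ab} that
\[
d_1d_2\le(\lambda_1-\theta a)(\lambda_2-\theta b)=\lambda_1\lambda_2+O(\eta\epsilon Z)\le1-c\epsilon.
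\]
The order of the component of a vertex in class $k$ is stochastically dominated by the total size $S_k$ of a two-type branching process started from type $k$. Here a type 1 individual has $\Bin(n_2-j,p)$ children of type 2, and a type 2 individual has $\Bin(n_1-i,p)$ children of type 1.

Put $w_1=c'\epsilon$ for a small constant $c'$, $s=w_1^2/r$, and $w_2=e^{s+d_1w_1}-1=d_1w_1+O(w_1^2/r)$. Then
\[
e^{s+d_2w_2}-1=d_1d_2w_1+O(w_1^2)\le w_1.
\]
Since $\EE(1+w)^{\Bin(N,p)}\le e^{Npw}$, induction on the number of generations gives $\EE e^{sS_k}\le1+w_k$ for $k=1,2$. Take $k_0=2s^{-1}\log\Lambda$. By Markov's inequality, the expected number of components of order at least $k_0$ is at most
\[
\frac{n_1w_1+n_2w_2}{k_0(e^{sk_0}-1)}=O\Bigl(\frac{r\epsilon n_1s}{\Lambda^2}\Bigr)=O(1/\Lambda).\qedhere
\]
\end{proof}

\section{The giant component and its complement}\label{s:giant}
\subsection{The local limit theorem: proof of Theorem \ref{t:main}}
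Let $(i,j)$ be typical, and let $F$ be a connected bipartite graph on $i$ vertices of $N_1$ and $j$ vertices of $N_2$. Given that $F$ is a component, the rest of the graph is a copy of $G(n_1-i,n_2-j,p)$. Since $k_0=O(\mu_2\Lambda^{-1}\log\Lambda)<i+j$, Lemma \ref{l:sub} gives
\begin{equation}\label{e:largest}
\PP\bigl(L_1=F\text{ and }|L_2|<k_0\bigm|F\text{ is a component}\bigr)=1-O(\eta^2).
\end{equation}
Summing over $F$ shows that $\PP(\mathbf L=(i,j,\ell))=(1-O(\eta^2))\EE X(i,j,\ell)$, uniformly in $\ell$. By Theorem \ref{t:expect},
\begin{equation}\label{e:local}
\|\PP(\mathbf L=(i,j,\cdot))-\Phi(i,j,\cdot)\|=O\bigl(\eta(1+Z^3)\Phi_0(i,j)\bigr).
\end{equation}

If $|z|\le R$, then $(i,j)$ is typical and $\Phi(i,j,\ell)\asymp\eta\Phi_0(i,j)$. The supremum part of the norm in \eqref{e:local} bounds the error at $\ell$ by $O(\eta^2\Phi_0(i,j))$, which proves (ii).

By \eqref{e:local} and Lemma \ref{l:sums}, triples with $(i,j)$ typical contribute $O(\eta)$ to the sum in (i). All other triples have $e^{|z|^2/4}\ge1/\eta$, so their total $\Phi$-mass is $O(\eta)$. Thus the triples with $(i,j)$ typical have $\Phi$-mass $1+O(\eta)$, and consequently
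\begin{equation}\label{e:typical}
\PP\bigl((|L_1\cap N_1|,|L_1\cap N_2|)\text{ is not typical}\bigr)=O(\eta).
\end{equation}
This proves (i). Part (iii) follows from (i) and Lemma \ref{l:sums}.\qed

\subsection{Equal classes: proof of Corollary \ref{c:equal}}
Here $\mu_1=\mu_2$, and $u=\mu_1/n$ solves $-u^{-1}\log(1-u)=\theta n=1+\epsilon+O(1/n)$. The left-hand side has derivative at least $\frac12$. It equals $1+\epsilon$ at $u=\frac{\epsilon+\epsilon'}{1+\epsilon}$, because $e^{-(\epsilon+\epsilon')}=\frac{1-\epsilon'}{1+\epsilon}$. The last identity also gives $\chi(\epsilon+\epsilon')=\frac{\epsilon-\epsilon'}2$. So, with $x=\theta\mu_1$,
\[
\mu_1=\frac{\epsilon+\epsilon'}{1+\epsilon}n+O(1),\qquad x=\epsilon+\epsilon'+O(1/n),\qquad\mu_3=\frac{\epsilon^2-\epsilon'^2}{1+\epsilon}n+O(1).
\]
Using $\epsilon'=\epsilon+O(\epsilon^2)$, $\chi(x)\approx x^2/12$ and $\chi'(x)\approx x/6$, we find
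\[
v_1\approx2\epsilon n,\qquad1-\lambda_1=1-\phi(x)\approx\epsilon,\qquad\gamma_1=x\chi'(x)+\chi(x)\approx\epsilon^2,\qquad v_3\approx\tfrac83\epsilon^3n.
\]
Also $a\pm b=\sqrt{v_1}(z_1\pm z_2)/(1\mp\lambda_1)$ and $\ell-\mu_3=\gamma_1(a+b)+\sqrt{v_3}z_3$. Hence $(Y_1,Y_2,Y_3)$ is the image of $z(\mathbf L)$ under an affine map which converges to
\[
z\mapsto\Bigl(\frac{z_1+z_2}{\sqrt2},\ \frac{z_1-z_2}{\sqrt2},\ \sqrt{\frac35}\,\frac{z_1+z_2}{\sqrt2}+\sqrt{\frac25}\,z_3\Bigr).
\]
Theorem \ref{t:main}(iii) gives the limit law. Theorem \ref{t:main}(i) and Lemma \ref{l:sums} give $\PP(|z(\mathbf L)|^2>2\log\Lambda)=O(\eta)$, and so the final assertion.\qed

\subsection{The symmetry rule: proof of Theorem \ref{t:rest}}
Part (i) follows from \eqref{e:largest} and \eqref{e:typical}. For $F$ as in \eqref{e:largest}, the law of $G^L$ given $L_1=F$ is that of $G(n_1-i,n_2-j,p)$ conditioned on an event of probability $1-O(\eta^2)$. Together with \eqref{e:typical}, this proves (ii).

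For (iii), put $\delta=\epsilon^{3/2}+n^{-1/3}=o(\epsilon)$ and $n^\pm=\lfloor(1-2\epsilon\pm\delta)n\rfloor$. Then $pn^\pm=1-\epsilon\pm(1+o(1))\delta$. By Corollary \ref{c:equal}, whp $|L_1\cap N_k|=2\epsilon n+O(\epsilon^2n)+o(n^{2/3})$, so that $n^-\le n-|L_1\cap N_k|\le n^+$ for $k=1,2$. Take a copy of $G(n,n,p)$ independent of $L_1$, and realise $G'$ and $G(n^\pm,n^\pm,p)$ as its subgraphs induced on initial segments of the classes. Now apply (ii).\qed

\section{Counting connected bipartite graphs: proofs of Theorems \ref{t:conn} and \ref{t:count}}\label{s:count}
We work under the assumptions of Theorem \ref{t:conn}, and by symmetry take $i\le j$. From now on
\begin{equation}\label{e:scales}
x=\theta i\le y=\theta j\le K,\qquad\eta=\frac1\sigma,\qquad\text{so that}\qquad\frac1i=\eta^2y^2.
\end{equation}
We abbreviate $\kappa(i,j)$, $m(i,j)$, $v(i,j)$ to $\kappa$, $m$, $v$, and put $\rho=1-e^{-y}$. Note that $\rho\asymp\kappa\asymp y$.

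\subsection{The exploration process}
Let $\alpha_1,\dots,\alpha_j\in\{1,\dots,i\}$ and $\beta_1,\dots,\beta_{i-1}\in\{1,\dots,j\}$ be independent random \emph{labels}, each taking the value $t$ with probability proportional to $q^t$. Thus $\PP(\alpha_k\le t)=H_x(t/i)$ and $\PP(\beta_k\le s)=H_y(s/j)$. Define
\begin{gather*}
A(t)=|\{k:\alpha_k\le t\}|,\qquad B(s)=|\{k:\beta_k\le s\}|,\\
W(t)=1+B(A(t))-t,\qquad M=ij-\sum_k\alpha_k-\sum_k\beta_k.
\end{gather*}
The walk $W$ has increments at least $-1$, with $W(0)=1$ and $W(i)=0$. Let $\tau$ be its first zero, and let $\cT=\{\tau=i\}$. Each $W(t)$ is a decreasing function of the labels, as are $M$ and $\ind_\cT$. The next lemma is the bipartite form of the representation in \cite{HS}.

\begin{lemma}\label{l:explore}
On $\cT$ we have $M\ge0$. Moreover,
\[
P(i,j)=(1-q^i)^j(1-q^j)^{i-1}\PP(\cT),\qquad Q_{i,j}(\ell)=\EE\bigl(\bn_{M,p}(\ell+1)\mid\cT\bigr).
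\]
\end{lemma}
\begin{proof}
Let the classes be $I=\{0,\dots,i-1\}$ and $J=\{1,\dots,j\}$, regarded as disjoint. For each class we keep a list of discovered vertices. Initially only $0\in I$ is discovered. To \emph{process} a vertex, test all pairs joining it to undiscovered vertices of the other class, and append the neighbours found to their list in increasing order. In round $t$ we process the $t$th vertex of the $I$-list, and then, in order, the vertices of $J$ which it has discovered. We stop if there is no $t$th vertex. The graph is connected exactly when every vertex is discovered.

Given a run which discovers every vertex, let $\alpha_k$ be the list position of the vertex which discovers $k\in J$. Define $\beta_k$ likewise for $k\in I\setminus\{0\}$. After round $t$ the lists have lengths $1+B(A(t))$ and $A(t)$, so round $t+1$ takes place exactly when $W(t)>0$. Hence the labels satisfy $\cT$. Conversely, labels satisfying $\cT$ prescribe, round by round, a unique such run.

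In this run a vertex with label $t$ takes part in $t$ tests while undiscovered, and only the last of these finds an edge. No pair is tested twice. So the run has probability $\prod_kpq^{\alpha_k-1}\prod_kpq^{\beta_k-1}$, which is $(1-q^i)^j(1-q^j)^{i-1}$ times the probability of its labels. It reveals a spanning tree and leaves exactly $M$ pairs untested. The excess is $\ell$ when $\ell+1$ of those pairs are edges.
\end{proof}

Let $\cF_t$ record which $\alpha_k$ are at most $t$, which $\beta_k$ are at most $A(t)$, and the values of these labels. Given $\cF_t$, the other labels are independent, and conditioned only to exceed $t$ or $A(t)$ respectively. Put $D=A(t+1)-A(t)$ and $\xi=W(t+1)-W(t)+1$. If $t<i$ and $A(t)<j$, then given $\cF_t$,
\begin{equation}\label{e:step}
D\sim\Bin\Bigl(j-A(t),\frac p{1-q^{i-t}}\Bigr),\qquad\xi\mid D\sim\Bin\Bigl(i-t-W(t),\frac{1-q^D}{1-q^{j-A(t)}}\Bigr).
\end{equation}

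\subsection{The probability of connectedness: proof of Theorem \ref{t:conn}(i)}
We start with an exact identity. Let $\psi(t,s)=\phi(x-\theta t)\phi(y-\theta s)$. On $[0,i]\times[0,j]$ this function is increasing and $\theta$-Lipschitz in each variable, with $\psi(0,0)=1-\kappa$ and $\psi(i,j)=1$. Write $\Psi=\psi(\tau,A(\tau))$.

\begin{lemma}\label{l:identity}
We have $\PP(\cT)=\EE\Psi-(1-\kappa)(1-1/i)$.
\end{lemma}
\begin{proof}
For $0\le t\le i-1$ let
\[
V_t=\frac{1-A(t)/j}{1-H_x(t/i)}\cdot\frac{(i-t-W(t))/i}{1-H_y(A(t)/j)},
\]
with $V_t=0$ if $A(t)=j$. By \eqref{e:step}, the first factor is a martingale. Given $\cF_t$ and $D$, the second factor keeps its value in expectation unless $A(t+1)=j$, and in that case the first factor becomes zero. So $V$ is a martingale, with $V_0=1-1/i$.

Stop it at $\tau\wedge(i-1)$. On $\cT$ we have $W(i-1)=1$, and so $V_{i-1}=0$. If $\tau<i$, then $A(\tau)<j$ since $B(j)=i-1$. The identity
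\[
\frac{1-u}{1-H_x(u)}=\frac{\phi(x(1-u))}{\phi(x)}
\]
then gives $V_\tau=\Psi/(1-\kappa)$. Hence $\EE(\Psi\ind_{\cT^c})=(1-\kappa)(1-1/i)$. Finally, $\Psi=1$ on $\cT$.
\end{proof}

We will show that $\tau$ is close to $i$ with probability about $\rho$, and otherwise close to $0$. Let $T=\lceil\eta i\rceil$, which is at most $2\eta i$ by \eqref{e:scales}, and let $\cE=\{\tau>T\}$. We first deal with the middle of the walk.

\begin{lemma}\label{l:middle}
For some constant $c>0$, the event $\cC$ that $W(t)\ge cy\min\{t,i-t\}$ for all $T\le t\le i-T$ satisfies $\PP(\cE\setminus\cC)=O(\eta\,\PP(\cE))$.
\end{lemma}
\begin{proof}
Both $\cE$ and $\cC$ are decreasing, so by Lemma \ref{l:Harris} it is enough to show that $\PP(\cC)=1-O(\eta)$. By \eqref{e:H}, there is a constant $0<c_0\le1/K$ such that $H_y(u)\ge u+c_0yu(1-u)$ on $[0,1]$. Put $\delta=c_0y/16$.

We may write $A(t)=j\Gamma(H_x(t/i))$ and $B(s)=(i-1)\Gamma'(H_y(s/j))$, where $\Gamma$ and $\Gamma'$ are the empirical distribution functions of $j$ and $i-1$ uniform points. Apply Lemma \ref{l:empirical} to both, with $u_0=\eta/2$. The failure probability is $O(1/(i\eta y^2))=O(\eta)$.

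Suppose that both conclusions hold. For $T\le t\le i-T$ let $u=t/i$ and $d=\min\{u,1-u\}\ge\eta$. Then $A(t)/j\ge\Gamma(u)\ge u_1:=u-\delta d$. As $u_1(1-u_1)\ge d/4$, we get $H_y(A(t)/j)\ge u_2:=u+3\delta d$. Since $d/2\le\min\{u_2,1-u_2\}\le2d$, it follows that $\Gamma'(u_2)\ge u+\delta d$. Therefore
\[
W(t)\ge1+(i-1)(u+\delta d)-iu\ge\delta di.\qedhere
\]
\end{proof}

Next we compute the probability of surviving the first $T$ steps.

\begin{lemma}\label{l:early}
We have $\PP(\cE)=(1+O(\eta))\rho$ and $\EE(\tau\wedge T)=O(yT)$.
\end{lemma}
\begin{proof}
The variable $A(T)$ is binomial with mean $\Theta(\eta j)$. By Chebyshev's inequality, the event $\cB=\{A(T)>2\EE A(T)\}$ has probability $O(1/(\eta i))=O(\eta y^2)$. Let $\zeta$ be the first time $t$ at which $t=T$, $W(t)=0$ or $A(t)>2\EE A(T)$. Outside $\cB$ we have $\zeta=\tau\wedge T$.

\begin{claim}\label{c:step}
On $\{t<\zeta\}$,
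\begin{align*}
\EE\bigl(e^{-y(\xi-1)}\mid\cF_t\bigr)&=1+O\bigl(\eta y^2+yW(t)/i\bigr),\\
\EE\bigl(e^{-y(\xi-1)/2}\mid\cF_t\bigr)&\le1-cy^2+O\bigl(yW(t)/i\bigr).
\end{align*}
\end{claim}
\begin{proof}[Proof of Claim \ref{c:step}]
Condition on $\cF_t$, and write $W=W(t)\ge1$. Put $x'=\theta(i-t)=(1-O(\eta))x$ and $y'=\theta(j-A(t))=(1-O(\eta))y$. By \eqref{e:step} and $j\ge i$, we have $\EE D=O(j/i)$ and $\EE D^2=O(j^2/i^2)$. The success probability of $\xi$ is
\[
\hat p=\frac{1-e^{-\theta D}}{1-e^{-y'}}=\frac{\theta D}{1-e^{-y'}}+O\Bigl(\frac{yD^2}{j^2}\Bigr),\qquad\text{and}\qquad\hat p=O(D/j).
\]
Let $w\in\{y/2,y\}$, $d=1-e^{-w}\le y$ and $u=H_{y'}(w/y')=d/(1-e^{-y'})$. We use that $|(1-s)^N-e^{-Ns}|\le Ns^2$ for $s\in[0,1]$, and that $e^{-s}$ is $1$-Lipschitz for $s\ge0$. This gives
\[
\EE(e^{-w\xi}\mid D)=(1-d\hat p)^{i-t-W}=e^{-x'uD}+O\Bigl(\frac{yWD}j+\frac{iy^2D^2}{j^2}\Bigr).
\]
The error term has expectation $O(yW/i)$. Furthermore,
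\[
\EE e^{-x'uD}=\bigl(1-pH_{x'}(u)\bigr)^{j-A(t)}=e^{-y'H_{x'}(u)}+O(j\theta^2),
\]
and $j\theta^2=O(y/i)$. Hence
\[
\EE e^{-w(\xi-1)}=\exp\bigl(w-y'H_{x'}(H_{y'}(w/y'))\bigr)+O(yW/i).
\]
If $w=y$, then $w/y'=1+O(\eta)$, and two applications of \eqref{e:H} show that the exponent is $O(\eta y^2)$. If $w=y/2$, then $w/y'\in[\frac12,\frac23]$, and \eqref{e:H} shows that it is at most $-cy^2$.
\end{proof}

Put $F_t=e^{-yW(t)}$, $G_t=e^{-yW(t)/2}$ and $S=\EE\sum_{t<\zeta}G_t$. Since $yW(t)G_t\le1$ and $1/i=\eta^2y^2$, the claim gives, on $\{t<\zeta\}$,
\begin{equation}\label{e:drift}
\EE(F_{t+1}-F_t\mid\cF_t)=O(\eta y^2G_t),\qquad\EE(G_{t+1}-G_t\mid\cF_t)\le-cy^2G_t+O(1/i).
\end{equation}
Summing the first estimate, we obtain
\begin{equation}\label{e:F}
\EE(1-F_{t\wedge\zeta})=\rho+O(\eta y^2S)\qquad(0\le t\le T).
\end{equation}
Now $\ind_{t<\zeta}\le\ind_{t<\zeta}G_t+1-F_{t\wedge\zeta}$. Sum this over $t<T$ and use \eqref{e:F} and $T\eta y^2\le2$ to get
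\begin{equation}\label{e:zeta}
\EE\zeta=O(S+yT).
\end{equation}
We have $G_0\le1$, and $G_\zeta=1$ outside $\cE\cup\cB$. So summing the second estimate in \eqref{e:drift} yields
\[
cy^2S\le\PP(\cE)+\PP(\cB)+O(\EE\zeta/i)=\PP(\cE)+O(\eta^2y^2S+\eta y).
\]
As $\eta\to0$, it follows that $y^2S=O(\PP(\cE)+\eta y)$.

On $\cC$ we have $F_T\le e^{-cy^2T}\le e^{-c/\eta}$, so Lemma \ref{l:middle} gives $\EE(F_T\ind_\cE)=O(\eta\,\PP(\cE))$. Outside $\cB$ we have $1-F_\zeta=(1-F_T)\ind_\cE$. Hence \eqref{e:F} with $t=T$ becomes
\[
\PP(\cE)=\rho+O\bigl(\eta\,\PP(\cE)+\eta y\bigr).
\]
Since $\rho\asymp y$, this proves the first assertion. It also gives $S=O(1/y)=O(yT)$. By \eqref{e:zeta}, $\EE(\tau\wedge T)\le\EE\zeta+T\,\PP(\cB)=O(yT)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conn}(i)]
By Lemma \ref{l:explore}, we must show that
\begin{equation}\label{e:PT}
\PP(\cT)=(1+O(\eta))\rho\kappa.
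\end{equation}
Lemma \ref{l:identity} can be rewritten as
\[
\PP(\cT)=\kappa\,\PP(\cE)+\EE\bigl((\Psi-\psi(0,0))\ind_{\cE^c}\bigr)-\EE\bigl((1-\Psi)\ind_\cE\bigr)+\frac{1-\kappa}i.
\]
The first term is $(1+O(\eta))\rho\kappa$ by Lemma \ref{l:early}, and the last is $O(\eta^2y^2)$. As $\rho\kappa\asymp y^2$, it suffices to show that the two non-negative expectations are $O(\eta y^2)$.

For $t<T$ we have $\EE(D\mid\cF_t)=O(j/i)$. So the first expectation is at most
\[
\theta\,\EE\bigl(\tau\wedge T+A(\tau\wedge T)\bigr)=O(\theta j/i)\,\EE(\tau\wedge T)=O(\eta y^2).
\]
On $\cE\cap\cC$ we have $\tau>i-T$. So the second expectation is at most
\[
\kappa\,\PP(\cE\setminus\cC)+\theta\,\EE\bigl((T+j-A(i-T))\ind_\cE\bigr).
\]
The variable $j-A(i-T)$ is increasing in the labels, and has mean at most $jT/i$ by \eqref{e:H}. By Lemmas \ref{l:middle} and \ref{l:Harris}, both terms are $O(\eta y\,\PP(\cE))=O(\eta y^2)$.
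\end{proof}

\subsection{The excess of a connected graph: proof of Theorem \ref{t:conn}(ii)}
Differentiating the logarithm of $\sum_{t=1}^ie^{-\theta t}=e^{-\theta(i+1)/2}\sinh(x/2)/\sinh(\theta/2)$ twice in $\theta$ gives
\[
\theta\,\EE\alpha_k=\frac{\theta(i+1)}2-\chi(x)+\chi(\theta),\qquad\theta^2\Var\alpha_k=\omega(x)-\omega(\theta).
\]
The same formulas hold for $\beta_k$, with $j$ and $y$ in place of $i$ and $x$. Adding these up and using \eqref{e:elementary},
\begin{equation}\label{e:moments}
\theta\,\EE M=m+O(1)\asymp\sigma^2,\qquad\theta^2\Var M=j\omega(x)+i\omega(y)+O(1)=v-m+O(1)\asymp\sigma^2.
\end{equation}
We now show that conditioning on $\cT$ has little effect on $M$.

\begin{lemma}\label{l:decouple}
The law of $M$ given $\cT$ is within total variation distance $O(\eta)$ of the law of $M$.
\end{lemma}
\begin{proof}
We let $\theta$ vary, and indicate it by a subscript. Under $\PP_\theta$, a sequence of labels has probability proportional to $e^{\theta M}$. Given $M$, the labels are therefore uniform, and $h(M)=\PP_\theta(\cT\mid M)$ does not depend on $\theta$. By Lemma \ref{l:Efron}, $h$ is increasing.

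Let $\theta'=(1+C\eta)\theta$ for a large constant $C$. The likelihood ratio $f=d\PP_{\theta'}/d\PP_\theta$ is also an increasing function of $M$. For $\vartheta\in[\theta,2\theta]$, we have $\frac{d}{d\vartheta}\EE_\vartheta M=\Var_\vartheta M\asymp\sigma^2/\theta^2$ by \eqref{e:moments}. Thus $\EE_{\theta'}M-\EE_\theta M\ge cC\sigma/\theta$, while both standard deviations are $O(\sigma/\theta)$, with constants independent of $C$. By Chebyshev's inequality we can fix $C$ so that $M$ exceeds the midpoint of the two means with probability at most $\frac14$ under $\PP_\theta$, and at least $\frac34$ under $\PP_{\theta'}$. Then $\EE_\theta|f-1|\ge\frac12$, and Lemma \ref{l:cov} gives
\[
\EE_\theta|h-\PP_\theta(\cT)|\le8\Cov_\theta(f,h)=8\bigl(\PP_{\theta'}(\cT)-\PP_\theta(\cT)\bigr).
\]
Passing from $\theta$ to $\theta'$ changes $\rho$ and $\kappa$ by $O(\eta y)$. So by \eqref{e:PT}, applied with $2K$ in place of $K$, the right-hand side is $O(\eta\,\PP_\theta(\cT))$. This proves the lemma, since $h/\PP_\theta(\cT)$ is the density of the conditional law of $M$ with respect to the unconditional one.
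\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conn}(ii)]
Write $f\simeq g$ if $\|f-g\|_\sigma=O(\eta)$. By Lemma \ref{l:explore}, we must show that $\EE(\bn_{M,p}\mid\cT)\simeq\gs_{m+1,v}$.

Let $\cG=\{M\ge\EE M/2\}$. By Lemma \ref{l:Harris}, \eqref{e:moments} and Chebyshev's inequality, $\PP(\cG^c\mid\cT)\le\PP(\cG^c)=O(\eta^2)$. Every probability mass function has norm at most $1+\sigma$. On $\cG$ we have $pqM=\Omega(\sigma^2)$, and so $\|\bn_{M,p}\|_\sigma=O(1)$. Lemmas \ref{l:decouple} and \ref{l:normal}(ii) now give
\[
\EE(\bn_{M,p}\mid\cT)\simeq\EE(\bn_{M,p}\ind_\cG\mid\cT)\simeq\EE(\bn_{M,p}\ind_\cG)\simeq\EE(\gs_{pM,pqM}\ind_\cG).
\]
Put $s=pq\,\EE M\asymp\sigma^2$. Since $\EE|pqM-s|=O(\sigma)$, Lemma \ref{l:normal}(i) shows that the last expression is $\simeq\EE\gs_{pM,s}$.

Up to a constant, $pM$ is a sum of independent variables of absolute value at most $pj\le K$. By Lemma \ref{l:Esseen}, there is a normal variable $S'$ with the same mean and variance such that $\EE|pM-S'|=O(1)$. By Lemma \ref{l:normal}(i) again,
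\[
\EE\gs_{pM,s}\simeq\EE\gs_{S',s}=\gs_{p\EE M,\;s+p^2\Var M}.
\]
Finally, $p/\theta$ and $q$ are $1+O(\theta)$, and $\theta\sigma^2=xy^2=O(1)$. So \eqref{e:moments} gives $p\,\EE M=m+O(1)$ and $s+p^2\Var M=v+O(1)$. One more application of Lemma \ref{l:normal}(i) completes the proof.
\end{proof}

\subsection{The number of connected graphs: proof of Theorem \ref{t:count}}
Let $i\le j$. The function $\chi$ increases strictly from $0$ to $\infty$, so $\theta$ is well defined. As $i(\theta j/2-1)\le i\chi(\theta j)\le\ell\le Ki$, we have $\theta j\le2K+2$. By \eqref{e:elementary}, $\sigma^2\asymp v\asymp m=\ell$. Theorem \ref{t:conn}, with $p=1-e^{-\theta}$, therefore gives
\[
C(i,j,\ell)\Bigl(\frac pq\Bigr)^{i+j+\ell}q^{ij}=P(i,j)Q_{i,j}(\ell)=\bigl(1+O(\ell^{-1/2})\bigr)\frac{\kappa\,(1-q^i)^j(1-q^j)^i}{\sqrt{2\pi v}}.
\]
It remains to note that $p/q=e^\theta-1$ and $q^{-ij}(1-q^i)^j(1-q^j)^i=(2\sinh\frac{\theta i}2)^j(2\sinh\frac{\theta j}2)^i$.\qed

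\section{Discussion}\label{s:disc}
Theorem \ref{t:main} extends down to the edge of the critical window, inside which the limits are no longer Gaussian \cite{Fed,Wan}. We expect the error term $\Lambda^{-1/2}$ to be of the right order, but we have not proved a lower bound.

Our estimates for the walk use that $\theta\max\{i,j\}$ is bounded. This is why Theorem \ref{t:count} stops at $\ell=O(\min\{i,j\})$, whereas the formula of \cite{BCM} also covers dense graphs.

\begin{question}
What is the asymptotic value of $C(i,j,\ell)$, uniformly in $j/i$, when $\ell/\min\{i,j\}\to\infty$?
\end{question}

The factor $\kappa(\mu_1,\mu_2)=1-\lambda_1\lambda_2$ is the determinant of the identity minus the mean matrix of the dual branching process. It thus has a natural analogue for any finite number of vertex types. Our reduction to a single walk, however, relies on the graph being bipartite.

\begin{question}
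Does a version of Theorem \ref{t:main} hold for weakly supercritical stochastic block models with an arbitrary fixed number of types?
\end{question}

\appendix
\section{Proofs of Lemmas \ref{l:normal} and \ref{l:Efron}--\ref{l:empirical}}\label{s:app}

\begin{proof}[Proof of Lemma \ref{l:normal}]
For a function with boundedly many monotone pieces, the sum and the integral over an interval differ by at most a constant times its supremum norm. This gives the first claim of (i). With $w=(k-\mu)/\sqrt s$, it also gives $\||w|^d\gs_{\mu,s}\|_\sigma=O(1)$ for $d=0,1,2,3$. The last claim of (i) follows by integrating $\partial_\mu\gs=w\gs/\sqrt s$ and $\partial_s\gs=(w^2-1)\gs/(2s)$ along a segment.

For (ii), Stirling's formula gives
\[
\bn_{N,p}(k)=\sqrt{\frac N{2\pi k(N-k)}}\exp\Bigl(-k\log\frac k{Np}-(N-k)\log\frac{N-k}{Nq}+O(1/s)\Bigr).
\]
Both ratios inside the logarithms are $1+O(|w|/\sqrt s)$, and expanding shows that the exponent is $-w^2/2+O(|w|^3/\sqrt s+1/s)$. This is the pointwise estimate. The range $|w|>s^{1/6}$ has mass $O(1/s)$ under both $\gs_{Np,s}$ and, by Bernstein's inequality, $\bn_{N,p}$. The norm estimate follows.
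\end{proof}

\begin{proof}[Proof of Lemma \ref{l:Efron}]
We use induction on $k$, the case $k=1$ being trivial. The sum $S=U_1+\dots+U_{k-1}$ has a log-concave mass function $f$ supported on an interval, since convolution preserves this property. Condition on $S+U_k=s$. Then $S$ has the law $f$ restricted to a window which moves to the right with $s$, so it is stochastically increasing in $s$. The mass function of $U_k$ is proportional to $f(s-t)$ on its range. By log-concavity these laws have monotone likelihood ratio, so $U_k$ is also stochastically increasing in $s$.

Thus, if $S_s$ has the conditional law of $S$, then $S_s\le S_{s+1}\le S_s+1$ in the stochastic order. The quantile coupling realises both inequalities at once, so that neither $S$ nor $U_k$ decreases. The induction hypothesis extends this coupling to $U_1,\dots,U_{k-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cov}]
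We may assume that $\EE f=0$ and $d:=\frac12\EE|f|>0$. Let $U=\{M\ge k\}$, where $0<\PP(U)<1$. If $U\subseteq\{f>0\}$, then $\EE(f\mid U)\ge\EE(f\mid f>0)\ge d$. Otherwise $U^c\subseteq\{f\le0\}$, and $\EE(f\mid U^c)\le\EE(f\mid f\le0)\le-d$. In both cases
\[
\Cov(f,\ind_U)=\EE(f\ind_U)=-\EE(f\ind_{U^c})\ge d\,\PP(U)\PP(U^c)=\frac d2\,\EE|\ind_U-\PP(U)|.
\]
The function $h$ is a constant plus a non-negative combination of such indicators, so the result follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:empirical}]
The process $(1-\Gamma(u))/(1-u)$ is a martingale with mean $1$, and its variance at $u=1-u_0$ is at most $1/(Nu_0)$. By Doob's maximal inequality, $|\Gamma(u)-u|\le\delta(1-u)$ for all $u\le1-u_0$, except with probability at most $1/(Nu_0\delta^2)$. Reflecting the points in $\frac12$ gives the bound $\delta u$ for all $u\ge u_0$, with the same exceptional probability.
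\end{proof}

\end{document}
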